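\documentclass[12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\title{The Approximation Ratio of the Greedy Algorithm for the Traveling Salesman Problem up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the worst case of the greedy algorithm for the Traveling Salesman Problem up to an
additive constant. Let $\gamma=3/\log_2 432$. On metric, euclidean, and rectilinear instances with $n$
cities the approximation ratio is $\gamma\log_2(n/\log\log n)+O(1)$, for every tie-breaking rule.
On graphic instances it is smaller, namely $\gamma\log_2(n/(\log n\,\log\log n))+O(1)$.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem, greedy algorithm, approximation ratio, graphic TSP}

\section{Introduction}

An instance of the \emph{metric} Traveling Salesman Problem (TSP) consists of $n$ cities with symmetric
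nonnegative distances $d(x,y)$ that obey the triangle inequality. One asks for a shortest \emph{tour},
i.e., a shortest cycle through all cities. The instance is \emph{euclidean} or \emph{rectilinear} if the cities
lie in the plane and $d$ comes from the $L^2$- or the $L^1$-norm. It is \emph{graphic} if $d$ is the shortest path
metric of a connected unweighted graph on the cities.

The \emph{greedy algorithm} builds a tour edge by edge. An edge is \emph{admissible} if it lies on a common
tour with the edges chosen before, and the algorithm always takes a shortest new admissible edge. Every possible
outcome is called a \emph{greedy tour}. The \emph{approximation ratio} on a class of instances is the supremum,
over its instances with $n$ cities, of the length of a greedy tour divided by the length of a shortest tour.
All logarithms have base 2 unless another base is shown.

Frieze~\cite{Fri1979} placed the ratio for metric instances between $\Omega(\log n/\log\log n)$ and $O(\log n)$.
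The best published upper bound that we know is $\frac12(\lceil\log n\rceil+1)$, see~\cite{OM1984,JM1997}.
Brecklinghaus and Hougardy~\cite{BH2015} showed that the order of growth is $\Theta(\log n)$, already on graphic,
euclidean, and rectilinear instances. Their lower bound is $\frac29\log_3(n+1)\approx0.140\log n$.
Frieze and Pegden~\cite{FP2023} later showed that in regular spaces of dimension greater than one a large ratio
requires an unusually short optimum tour.

We determine the ratio on all these classes up to an additive constant. Put
$$\mu=\log3-\tfrac23,\qquad \lambda=2+\mu=2.9182\ldots,\qquad \gamma=\frac1\lambda=\frac3{\log432}=0.3426\ldots$$
In Section~\ref{Sec:Metric} we show that on metric, euclidean, and rectilinear instances the ratio is
$$\gamma\,(\log n-\log\log\log n)+O(1).$$
The instances for the lower bound have only one greedy tour, so ties play no role.
In Section~\ref{Sec:Graphic} we show that on graphic instances the ratio is
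$$\gamma\,(\log n-\log\log n-\log\log\log n)+O(1).$$
Thus, up to a constant, the plane is as bad for the greedy algorithm as any metric space, while graphic instances are better by
$\gamma\log\log n$. As in~\cite{BH2015}, the graphic lower bound uses a suitable way of breaking ties.

The idea of assembling a bad tour recursively from paths along a thin strip is taken
from~\cite{BH2015} and its predecessors~\cite{HW2004,HW2015}. The upper bound starts from the separation property behind
the classical analyses~\cite{RSL1977,Fri1979}. It also uses the principle that a curve of finite length is almost straight at most places
and scales. This principle is due to Jones~\cite{Jon1990}, and David and Schul~\cite{DS2021} established it in
doubling metric spaces. We prove the version that we need, so the paper is self-contained.

\section{The Approximation Ratio on Metric, Euclidean, and Rectilinear Instances}\label{Sec:Metric}

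We first construct the bad instances and then turn to the upper bound, for which we treat long and short greedy edges
separately. The lemmas are stated so that they also serve in Section~\ref{Sec:Graphic}. Throughout, $n$ is sufficiently large.

\subsection{The Construction}\label{Sec:Construction}

Let $W\ge K\ge100$ be integers. The \emph{positions} are the integer points of a circle of length $4W$. The multiples
of $W$ are its \emph{corners}, and they cut it into four closed \emph{sides}. We subdivide the sides recursively.
The corners and all points of subdivision are called \emph{division points}, and each is black or white.
An interval with ends $x$ and $y$ has one of three types: $X(x,y)$ has two black ends, $Y(x,y)$ has $x$ black and $y$ white, and
$Z(x,y)$ has $x$ white and $y$ black. In the last two cases $y$ is the \emph{head} of the interval.
The sides have type $X$. An interval of length $w<K$ is a \emph{leaf}. An interval of length $w\ge K$ is split as follows.
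\begin{center}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|l|c|c}
interval & pieces & short piece & its length $g$\\\hline
$X(x,y)$ & $Y(x,a),\ Z(a,b),\ X(b,y)$ & $[a,b]$ & $\lfloor w/3\rfloor-2$\\
$Y(x,y)$ & $X(x,a),\ Z(y,a)$ & $[a,y]$ & $\lfloor w/2\rfloor-2$\\
$Z(x,y)$ & $Z(x,a),\ X(a,y)$ & $[a,y]$ & $\lfloor w/2\rfloor-2$
\end{tabular}
\end{center}
In the first rule the lengths of the two outer pieces differ by at most one. We always have $g\ge w/4$, and every piece other than
the short one has length between $g+3$ and $g+5$. In particular there are $O(W/K)$ intervals.
A new division point is the head of exactly one piece of the split that creates it, and of no other interval.

At each division point other than a corner we place a \emph{main city}, which we name after the point.
The leaves of types $X$ and $Y$ are now \emph{paved}. Let $h(z)$ be the distance from position $z$ to the
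nearest division point. In each of these leaves select a set of positions, including both ends, such that consecutive selected
positions $z,z'$ satisfy
\begin{equation}\label{eq:pave}
|z-z'|\le\max\{1,\ \tfrac13\min\{h(z),h(z')\}\}.
\end{equation}
Each selected position $z$ carries one \emph{low} city $z^\circ$. If $z$ is the head of a leaf, then $z^\circ$ is the main city $z$.
Otherwise it is a new \emph{auxiliary} city. The remaining main cities are \emph{high}. Every black point is selected,
as at most one of its two leaves has type $Z$.

Condition (\ref{eq:pave}) can be met with $O(\log K)$ positions per leaf, and it is preserved when further positions of the leaf are selected.
The circle is partitioned into intervals of the recursion with lengths in $[K,4K)$, and each of these contains a leaf of type $X$.
So the paved leaves have total length at least $W/4$. Hence, for an absolute constant $C$, we can obtain any number $n'$ of cities with
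\begin{equation}\label{eq:count}
C\,(W/K)\log K~\le~n'~\le~W/4.
\end{equation}

We allow any metric on these cities with the following properties.
\begin{itemize}
\item[(i)] Cities at positions $z,z'$ of a common side have distance between $|z-z'|$ and $|z-z'|+2$.
\item[(ii)] If $x$ and $y$ lie on no common side, then $d(x,y)$ is at least the distance from the position of $x$ to the nearest corner.
\item[(iii)] Low cities at adjacent positions have distance 1. All other distances are larger.
\item[(iv)] For low cities on a common side, $d(x',y')<d(x,y)$ whenever the interval between $x'$ and $y'$ is properly contained in the one
between $x$ and $y$.
\end{itemize}
Let $H$ consist of the edges between consecutive low cities of each paved leaf and, for each split, the edge between the
two main cities at the ends of the short piece.

\begin{lemma}\label{lem:H}
The edge set $H$
\begin{itemize}
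\item[\rm(a)] is a tour,
\item[\rm(b)] is the only greedy tour, and
\item[\rm(c)] has length at least $4\gamma W\log(W/K)-O(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We claim that the edges created within an interval form a path whose inner vertices are exactly the cities in the interior of the interval.
It leads from $x^\circ$ to $y^\circ$ for $X(x,y)$, from $x^\circ$ to $y$ for $Y(x,y)$, and from $y^\circ$ to $y$ for $Z(x,y)$.
This holds for leaves, where the path for $Z(x,y)$ is the single city $y^\circ=y$. The three rules concatenate the paths of the pieces as
$$x^\circ\leadsto a-b\leadsto b^\circ\leadsto y^\circ,\qquad x^\circ\leadsto a^\circ\leadsto a-y,\qquad y^\circ\leadsto a^\circ\leadsto a-y.$$
The claim follows by induction, and the paths of the four sides form a tour.

(b) Suppose that $\{x,y\}$ is the first chosen edge outside $H$. At that moment each of $x$ and $y$ lacks one of its edges in $H$, and
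these edges are admissible. So each of $x$ and $y$ has an edge in $H$ of length at least $d(x,y)$. Moreover $d(x,y)>1$ by (iii).

Assume that one of the cities, say $x$, is auxiliary, and let $z$ be its position. If $h(z)\le5$, both edges of $H$ at $x$ have length 1, which is
impossible. Otherwise $d(x,y)\le h(z)/3+2<h(z)$. By (i) and (ii), $y$ lies in the interior of the same leaf as $x$. By (iv) all edges of $H$ in this
leaf between $x$ and $y$ have already been chosen. Thus $\{x,y\}$ is not admissible.

So both are main cities. Let $x$ be created no earlier than $y$, by a split whose short piece has length $g$. The edge of this split has length at
most $g+2$. The other edge of $H$ at $x$ has length 1 or comes from splitting the piece with head $x$, so it has length at most $g$.
Directly after the creation of $x$, every other division point is at least $g+3$ away from $x$, except for the second end of the short piece.
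That end is neither $y$ nor a corner. Now (i) and (ii) give $d(x,y)\ge g+3$, a contradiction.

(c) For an interval $I$ of length $w$ put $\varphi(I)=w\log(w/K)$ if $I$ has type $X$, and $\varphi(I)=w\log(w/K)+\mu w$ otherwise.
Splitting $I$ lowers the sum of the $\varphi$-values by $(3\log3-2\mu)w/3+O(1)$ in the first case and by $(2+\mu)w/2+O(1)$ in the second.
Both amounts equal $\lambda g+O(1)$. The sum starts at $4W\log(W/K)$ and ends at no more than $4\mu W$. Each of the $O(W/K)$
splits contributes an edge of length at least $g$, and (c) follows. \qed
\end{proof}

\subsection{Most Balls Are Straight}

For the upper bound fix a metric instance with optimum tour length $L>0$ and a run of the greedy algorithm. All distances are at most $L/2$.
We may therefore ignore the edge that closes the tour, and we call the other $n-1$ edges \emph{greedy edges}.
They are chosen in order of nondecreasing length, and we say that an edge of length $t$ is chosen at \emph{time} $t$.
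At any moment the chosen edges partition the cities into paths, the \emph{fragments}. A city is \emph{open} if its degree is less than two.
The two ends of a fragment with at least one edge are \emph{partners}. By the greedy rule,
\begin{equation}\label{eq:sep}
\text{at time $t$, two open cities that are not partners have distance at least $t$.}
\end{equation}
In particular, two cities that become partners at time $t$ have distance at least $t$.
A set is \emph{$t$-separated} if its pairwise distances are at least $t$. The open cities at time $t\le L$ form a union of two $t$-separated sets, so
there are at most $2L/t$ of them.

Let $\tau_j=2^{-j}L$. For $j\ge1$, \emph{phase} $j$ is the time interval $[\tau_j,2\tau_j)$, and $A_j$ is the set of cities that are open when it begins.
The ball $B(v,r)$ is the set of cities at distance at most $r$ from $v$.

Map the cities to $(\mathbb{R}^n,\|\cdot\|_\infty)$ by $x\mapsto d(x,\cdot)$, which preserves distances. An \emph{$r$-tree} is a finite tree $T$, whose
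edges are regarded as real intervals, with a map to this space that does not increase distances, and with a point $\hat x\in T$ for each
city $x$ whose image is within $r$ of $x$. We write $|T|$ for its length, $d_T$ for the distance along $T$, and $d$ for the distance of images.
Let $S(r)$ be the infimum of the lengths of $r$-trees. The function $S$ is nonincreasing and at most $L$.

To \emph{trim} an $r$-tree $T$ by $s$, let all its leaves recede at unit speed for time $s$, stopping if only a point is left.
The result is an $(r+s)$-tree $T'$. The number of leaves never grows in this process, so the number $\ell$ of leaves of $T'$ (zero for a point) satisfies
\begin{equation}\label{eq:trim}
\ell s~\le~|T|-|T'|~\le~|T|-S(r+s).
\end{equation}

Given an $r$-tree $T$ and numbers $R\ge1$, $\tau>0$, we define the \emph{defect} $D(v)$ of a city $v$. If the points $\hat x$ with $x\in B(v,R\tau)$ lie on a
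common path of $T$, then
$$D(v)=\min\Big\{\tau,\ \max_{x,y\in B(v,R\tau)}\big(d_T(\hat x,\hat y)-d(\hat x,\hat y)\big)\Big\}.$$
Otherwise $D(v)=\tau$.

\begin{lemma}\label{lem:defect}
Let $R\ge1$ be a constant, $T$ an $r$-tree with $\ell$ leaves, $\tau\ge4r$, and $A$ a union of two $\tau$-separated sets of cities. Then
$$\sum_{v\in A}D(v)=O\big(|T|-S(5R\tau)+(\ell+1)\tau\big).$$
\end{lemma}

\begin{proof}
We may assume that $A$ is $\tau$-separated, so that the points $\hat v$ with $v\in A$ are $\tau/2$-separated in $T$. We may also assume that $T$ is not a point.
Its leaves and branch points cut $T$ into at most $2\ell$ segments. Hence only $O(\ell)$ of the points $\hat v$ are within $d_T$-distance $8R\tau$ of a leaf or
branch point. Discard these $v$. For each remaining $v$ the $d_T$-ball $I_v$ of radius $8R\tau$ around $\hat v$ is an interval of points of degree two.

Choose $x_v,y_v\in B(v,R\tau)$ with $d_T(\hat x_v,\hat v)\le3R\tau$ that maximize
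$$s_v=\min\{\tau,\ d_T(\hat x_v,\hat y_v)-d(\hat x_v,\hat y_v)\}.$$
If $s_v<\tau$, then every $y\in B(v,R\tau)$ satisfies $d_T(\hat v,\hat y)<d(\hat v,\hat y)+\tau\le3R\tau$, and so $D(v)=s_v$. Thus $D(v)\le s_v$ in all cases.
Discard those $v$ with $s_v=0$.

Draw an arc from $v$ to $w\ne v$ if $I_w$ meets $I_v$ or contains $\hat y_v$. All out-degrees are $O(1)$, so this graph can be colored with $O(1)$ colors.
We treat the cities $v$ of one color class in turn. Follow the path of the current tree from $\hat x_v$ towards $\hat y_v$ for a length of
$d(\hat x_v,\hat y_v)+s_v\le4R\tau$. Earlier modifications have not touched $I_v$ and have not removed $\hat y_v$. Hence this initial part stays in $I_v$, and by the
definition of $s_v$ the path does not end earlier. Delete the interior of this part and join $\hat x_v$ to $\hat y_v$ by a straight segment.
We obtain a tree that is shorter by $s_v$. All deleted points are within $4R\tau$ of $\hat x_v$, which is never deleted.
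So the final tree is a $5R\tau$-tree, and the sum of the $s_v$ over the color class is at most $|T|-S(5R\tau)$. \qed
\end{proof}

Put $\delta=2^{-40}$ and $\varepsilon=\delta/4$. A ball is \emph{straight} in phase $j$ if there is a real function $f$ on it such that
$|f(x)-f(y)|$ always differs from $d(x,y)$ by at most $\varepsilon\tau_j$. A city $v\in A_j$ is \emph{rough} if $B(v,200\tau_j)$ is not straight.
Let $N_j$ be the number of rough cities, and let $M_j$ be the length of a shortest tour through $A_j$ in the metric $\min\{d,12\tau_j\}$. Finally put
$$m=\lfloor\tfrac12\log n\rfloor\qquad\text{and}\qquad E=L-S(\tau_m).$$
The \emph{excess} $E$ is the source of the lower order terms. We will see that a large excess makes the long greedy edges cheap, and that a small excess makes the
short ones cheap.

\begin{lemma}\label{lem:sums}
For every $J\ge m$ we have
$$\sum_{j=1}^J\tau_jN_j=O(L)\qquad\text{and}\qquad\sum_{j=1}^JM_j\le JL-\tfrac12mE+O(L).$$
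\end{lemma}

\begin{proof}
Let $\tau=\tau_j$. Trim an almost shortest $(\varepsilon\tau/8)$-tree by $\varepsilon\tau/8$ and apply Lemma~\ref{lem:defect} with $R=200$ to the resulting
$(\varepsilon\tau/4)$-tree. If $D(v)\le\varepsilon\tau/2$, then the coordinate along the common path shows that $v$ is not rough. Together with (\ref{eq:trim}) this gives
$$\tau N_j=O\big(S(\varepsilon\tau/8)-S(1000\tau)+\tau\big).$$
The sum of these bounds over $j$ telescopes to $O(L)$.

Next let $r\le\tau$, let $T$ be an almost shortest $r$-tree, and trim it by $\tau$ to a tree $T'$ with $\ell$ leaves. Decompose $T'$ into at most $\ell+1$ paths and
insert the trimmed parts as round trips. This covers $T$ by at most $\ell+1$ walks of total length $|T|+(|T|-|T'|)$. Visit the cities of $A_j$ in the order of
these walks. Each city costs at most $2r$ extra, and passing to the next walk costs at most $12\tau$. By (\ref{eq:trim}),
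$$M_j\le S(r)+13\big(S(r)-S(2\tau)\big)+12\tau+4Lr/\tau.$$
Take $r=\tau_{i(j)}$ with $i(j)=j+\lceil\sqrt j\,\rceil$, and write $\Delta_i=S(\tau_i)-S(\tau_{i-1})\ge0$. If $i(j)\le m$, we get
$$M_j\le L-E-\sum_{i(j)<i\le m}\Delta_i+13\sum_{j\le i\le i(j)}\Delta_i+O\big(2^{-\sqrt j}L\big).$$
This applies to at least $m/2$ values of $j$. For the others use $M_j\le L$. In the sum of all these inequalities the coefficient of $\Delta_i$ is
$-i+O(\sqrt i\,)$, which is bounded from above. As $\sum_i\Delta_i\le L$, the second bound follows. \qed
\end{proof}

\subsection{The Long Edges}

In a straight ball the open cities are lined up, and a greedy edge merges up to three consecutive gaps between them. We pay for the edge
with an entropy-like potential of the gaps. Define
$$\psi(x)=x\log(6e/x)\quad(0\le x\le6),\qquad q(x)=\min\{x,\tfrac52\},$$
where $\psi(0)=0$. Let $p$ interpolate linearly between the values
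$$p(0)=0,\qquad p(\tfrac25)=2,\qquad p(1)=\tfrac72,\qquad p(\tfrac73)=5,$$
and let $p(x)=5$ for $x\ge\frac73$. All three functions are concave and nondecreasing.

\begin{lemma}\label{lem:numbers}
Let $x,y\ge0$ and $\max\{x,1,y\}\le g\le\min\{6,x+1+y\}$. Put $\Delta=\psi(x)+\psi(1)+\psi(y)-\psi(g)$. Then
\begin{itemize}
\item[\rm(a)] $\Delta+\mu\,(p(g)-p(x)-p(y))\ge\lambda$,
\item[\rm(b)] $\Delta+\mu\,(q(g)-p(x)-q(y))\ge\lambda$ if $y\ge1$, and
\item[\rm(c)] $\Delta-\mu\,(q(x)+q(y))\ge\lambda$ if $x,y\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\psi$ beyond 6 by a constant. It stays concave. On $[1,\frac52]$ its slope is at least $\log\frac{12}5>\frac98\mu$. So the left hand sides are nonincreasing
in $g\ge1$, and we may take $g=x+1+y$. Then $\Delta$ is nondecreasing in $x$ and $y$. Hence we may assume that each of $x,y$ is at most $\frac73$ if it is an argument of $p$,
and at most $\frac52$ if it is an argument of $q$. Now $g\le6$ and
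$$\Delta=(x+1+y)\log(x+1+y)-x\log x-y\log y,$$
which is concave in $(x,y)$. The breakpoints of $p$ and $q$ cut the domain into rectangles on which the left hand sides are concave. It remains to evaluate them at
the corners. For (a) and (b) the values, with decimals rounded down, are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|cccc|cc}
 & \multicolumn{4}{c|}{(a)} & \multicolumn{2}{c}{(b)}\\
$x\ \backslash\ y$ & $0$ & $2/5$ & $1$ & $7/3$ & $1$ & $5/2$\\\hline
$0$   & 3.21 & 2.99 & 3.03 & 2.93 & $\lambda$ & 3.02\\
$2/5$ & 2.99 & 2.95 & 3.10 & 2.93 & 3.00 & 3.04\\
$1$   & 3.03 & 3.10 & $\lambda$ & 3.10 & $\lambda$ & 3.24\\
$7/3$ & 2.93 & 2.93 & 3.10 & 3.88 & 3.10 & 4.09
\end{tabular}
\end{center}
For (c) the values at $(1,1)$, $(1,\frac52)$, and $(\frac52,\frac52)$ are $\lambda$, 3.24, and 4.30. The entries $\lambda$ are exact because
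$2+\mu=3\log3-2\mu=\lambda$. \qed
\end{proof}

\begin{lemma}\label{lem:long}
For $J\ge m$ the greedy edges of length at least $\tau_J$ have total length at most $\gamma\,(JL-\frac12mE)+O(L)$.
\end{lemma}

\begin{proof}
\emph{The potential.} Consider a time $t\in[\tau_J,L]$. Partners at distance at most $\delta t$ form a \emph{tiny pair}. Of such a pair we keep the city that receives its next edge first
(either one if neither does) and hide the other. The open cities that are not hidden are the \emph{sites}. They are $\delta t$-separated.
Two sites $u,v$ are \emph{neighbors} if $d(u,v)\le6t$ and no site has distance less than $d(u,v)$ from both. A site with at most two neighbors has two \emph{gaps}.
These are the distances to its neighbors, with the value $6t$ for each missing neighbor.

A city of degree zero and the site of a tiny pair are \emph{blocks of width} 0. Two partners that are neighbors form a block whose width is their distance.
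All other sites are \emph{free}. We assign debts as follows.
\begin{itemize}
\item A free site whose larger gap is $g$ owes $\mu t\,q(g/t)$.
\item A block of width $s$ whose smaller outer gap is $\theta$ owes $\mu\theta\,p(s/\theta)$, shared equally by its sites.
\end{itemize}
By concavity the debts are nondecreasing in $t$, $g$, $s$, and $\theta$, with slopes at most $5\mu$.
For a site $v$ with gaps $g,g'$ let $P(v)$ be $\frac t2(\psi(g/t)+\psi(g'/t))$ minus its debt. If $v$ is the site of a tiny pair at distance $s$, we add a
\emph{deposit} of $30s$. If $v$ or one of its neighbors has more than two neighbors, or if $v$ is not a site, we set $P(v)=0$ instead.
Always $|P(v)|=O(t)$. So the potential $\Phi=\sum_vP(v)$ satisfies $|\Phi|=O(L)$.

Fix a phase $j$ and let $\tau=\tau_j$. Let $G_j$ be the total length of its greedy edges. We will show that
\begin{equation}\label{eq:phase}
\lambda G_j~\le~\Phi_{\rm start}-\Phi_{\rm end}+M_j+O\big(\tau(N_j+1)\big).
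\end{equation}
Summing over $j\le J$ and applying Lemma~\ref{lem:sums} then proves the lemma.

Call $v\in A_j$ \emph{flat} if $B(v,100\tau)$ is straight. If $v$ is not rough, then all cities of $A_j$ within $100\tau$ of $v$ are flat.
The sum $\Phi'$ of $P(v)$ over the flat cities differs from $\Phi$ by $O(\tau N_j)$, so it suffices to prove (\ref{eq:phase}) for $\Phi'$.
Sites $x,y,z$ of a straight ball with $f(x)<f(y)<f(z)$ satisfy
$$d(x,z)\ge d(x,y)+d(y,z)-3\varepsilon\tau>\max\{d(x,y),d(y,z)\}.$$
Hence the neighbors of a site within $50\tau$ of a flat city are its predecessor and its successor in the order of $f$, as far as these are within $6t$.

The potential jumps at three kinds of events: a greedy edge is chosen, a pair becomes tiny, or two free sites become a block. If an edge causes an event of the third kind, we
treat that event separately afterwards. Each event concerns two cities, and we assign it to one of them. It changes $P(w)$ only for $w$ within $30\tau$ of this city.
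For flat $w$ the ball $B(w,100\tau)$ contains $O(1)$ cities of $A_j$. Therefore $P(w)$ is affected by $O(1)$ events of the phase, and every city has $O(1)$ flat cities within $30\tau$.
It follows that the events at rough cities change $\Phi'$ by $O(\tau N_j)$ in total. The edges among these events also have total length $O(\tau N_j)$.
All other events change $\Phi'$ and $\Phi$ by the same amount and take place inside a straight ball. We examine them now.

\smallskip\emph{Two free sites become a block.} Scale to $t=1$. The width $s$ is at least 1, because new partners have distance at least 1 and closer partners are always
neighbors. The smaller outer gap $\theta$ is at least 1 by (\ref{eq:sep}). The two old debts add up to at most $\mu(\frac52+q(\max\{s,\theta\}))$. On the other hand
$$\theta p(s/\theta)\ge p(s)\ge\tfrac52+q(s)\qquad\text{and}\qquad\theta p(s/\theta)\ge\theta p(1/\theta)=\tfrac52+q(\theta).$$
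So the debt does not decrease and $\Phi$ does not increase.

\smallskip\emph{A pair becomes tiny.} It was a block of width $s=\delta t$. The gap $s$ disappears, which lowers $\Phi$ by $t\psi(\delta)\ge40s$. One outer gap, which is at least $t$,
grows by at most $s$. This costs at most $s\log6$. The cancelled debt is at most $5\mu s$, the deposit is $30s$, and no other debt decreases. Again $\Phi$ does not increase.

\smallskip\emph{An edge $\{u,v\}$ is chosen.} Scale to $t=d(u,v)=1$. Both $u$ and $v$ are sites, and they are neighbors by (\ref{eq:sep}). For the moment pretend that the site of a
tiny pair is a city of degree zero. Let $x$ be the width of the block of $u$ or, if $u$ is free, its gap on the side away from $v$. The debt of this block or free site is $\mu p(x)$
or $\mu q(x)$, respectively, and in the second case $x\ge1$. Define $y$ for $v$ in the same way.

The edge merges $x$, 1, and $y$ into a single gap $g$ as in Lemma~\ref{lem:numbers}, and the $\psi$-terms of $\Phi$ fall by $\Delta$. This is also true if
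$x$ or $y$ stands for a missing neighbor, in which case $g=6$. There are three cases.
\begin{itemize}
\item[(a)] Two blocks are joined. The result is a block of width $g$ or, with $g=6$, two free sites. Either way the new debt is at least $\mu p(g)$.
\item[(b)] A block is joined to a free site. One free site remains. It has a gap $g$ and owes at least $\mu q(g)$.
\item[(c)] Two free sites are joined, and both disappear.
\end{itemize}
The gaps of all other sites can only grow, so their debts do not decrease. By Lemma~\ref{lem:numbers}, $\Phi$ falls by at least $\lambda$.

If $u$ belongs to a tiny pair $\{u,u'\}$ at distance $s$, we must finally replace $u$ by $u'$. All other sites are at distance at least 1 from both. So the order is
unchanged, and two gaps change by at most $s$ while staying at least 1. The $\psi$-terms and the above lower bounds on the debts change by at most
$2(\log6+10\mu)s<30s$, which is paid by the released deposit. The same applies to $v$. Undoing the scaling, $\Phi$ falls by at least $\lambda d(u,v)$.

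\smallskip\emph{Between events.} The debts do not decrease. A gap $g$ is locally either constant or equal to $6t$, and in both cases the derivative of $t\psi(g/t)$ with respect to $\log t$ is $g$.
During the phase $\log t$ grows by 1. So (\ref{eq:phase}) follows if half the sum of the gaps of the flat sites is always at most $M_j+O(\tau(N_j+1))$.

For $0<\rho<6t$ consider the graph on the sites that joins neighbors at distance at most $\rho$, and let $c(\rho)$ be its number of components. By induction on the distance,
any two sites at distance at most $\rho$ lie in the same component. Thus each tour through $A_j$, shortcut to the sites, has at least $c(\rho)-1$ edges longer than $\rho$. This gives
$\int_0^{6t}c(\rho)\,d\rho\le M_j+6t$. The flat sites induce paths and cycles in the graph. Each of these paths is a whole component or contains a neighbor of a site that is not
flat, and such a neighbor is rough. Hence at most $2(c(\rho)+N_j)$ gaps of flat sites exceed $\rho$. Integration over $\rho$ gives the required bound. \qed
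\end{proof}

\subsection{The Short Edges}

Let $T$ be the path obtained by deleting one edge of an optimum tour. It is a $0$-tree. Let $f(x)$ be the distance along $T$ from its first city to $x$.
For a general metric instance let $U$ be the set of all cities. In the \emph{graphic case}, needed in Section~\ref{Sec:Graphic}, the instance is graphic, and we leave out of $U$ those
cities that are joined to two neighbors on $T$ by greedy edges of length 1. Put
$$k=\lfloor\tfrac15\log\log n\rfloor,\qquad\text{so that}\qquad 5^k\log k=o(\log n).$$

\begin{lemma}\label{lem:short}
Let $a=\tau_J\le\tau_m/50$. In the graphic case assume also $a\ge20k\,5^k$. Then the greedy edges shorter than $a$ have total length
$$O\big(L+a|U|/k+(E+a)\,5^k\log k\big).$$
\end{lemma}

\begin{proof}
Greedy edges with an end outside $U$ belong to $T$. Those inside $U$ that are shorter than $a/k$ have total length at most $a|U|/k$. The remaining edges
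lie in $O(\log k)$ phases. Let $e=\{u,v\}$ with $f(u)<f(v)$ be one of them, chosen in phase $j$. Put $\tau=\tau_j$ and $\rho_0=\tau/(10\cdot5^k)$. In the graphic case $\rho_0\ge1$.
Take defects with respect to $T$ and $R=10$. We call $e$ \emph{good} if $D(u)\le\rho_0$ and $B(u,10\tau)$ contains at most $k$ cities of $U$.

By Lemma~\ref{lem:defect} the defects of $A_j$ add up to $O(E+\tau)$. So the edges of the phase with $D(u)>\rho_0$ have total length $O(5^k(E+\tau))$.
If $D(u)\le\rho_0$, then $f$ maps $B(u,10\tau)$ to within $11\tau$ of $f(u)$. Thus each city lies in $O(1)$ such balls with $u\in A_j$. Hence only $O(|U|/k)$ further
edges of the phase are not good. Summed over the phases, these lengths are within the claimed bound. We finish by showing that all good edges together have length at most $2L$.

Let $e$ be good. Order $U\cap B(u,10\tau)$ by $f$, and let $g_1\le g_2\le\cdots$ be the differences of consecutive $f$-values. Put $\rho_i=\rho_0+g_1+\dots+g_i$.
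Let $\rho$ be the first $\rho_i$ with $g_{i+1}>4\rho_i$, or the last one if there is none. Then $\rho\le5^k\rho_0=\tau/10$. The differences larger than $4\rho$ cut $U\cap B(u,10\tau)$ into
\emph{clusters}, which span intervals of total length at most $\rho$. Cities in different clusters have distance more than $3\rho$.
The cities $u$ and $v$ lie in different clusters. These two and the clusters between them are the \emph{inner} clusters. They lie within $3\tau$ of $u$.

Suppose that a greedy edge $\{y,z\}$ joins two clusters on opposite sides of a cluster $Q$. Each $w\in Q$ has $d(w,y)<|f(y)-f(z)|-4\rho<d(y,z)$, and likewise $d(w,z)<d(y,z)$.
As $w$ has at most one partner, (\ref{eq:sep}) shows that
\begin{equation}\label{eq:over}
\text{no greedy edge between clusters passes over a cluster with an open city.}
\end{equation}

Consider the moment when all greedy edges of length at most $\rho$ have been chosen. A cluster is \emph{active} if it then has an open city. The open cities of an active cluster belong to one
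fragment, since they are within $\rho$ of each other. We claim that an active cluster $Q$ strictly between those of $u$ and $v$ contains both ends of this fragment (which coincide if
the fragment is a single city).

If $U$ is the set of all cities, this holds because no edge of length at most $\rho$ leaves $Q$. In the graphic case let $x$ be the first city of $Q$ and $x^-$ its predecessor on $T$.
Suppose that $x^-\in U$. Then $s=d(x^-,x)$ lies between $4\rho$ and $3\tau$. A middle vertex of a shortest path from $x^-$ to $x$ lies in $B(u,10\tau)$, and its $f$-value is within
$(s+1)/2+\rho<s$ of both $f(x^-)$ and $f(x)$. This is impossible for consecutive cities of $T$. So $x^-\notin U$, and $\{x^-,x\}$ is a greedy edge of length $1\le\rho$.
The same holds at the other end of $Q$. No other greedy edge of length at most $\rho$ leaves the subpath of $T$ spanned by $Q$, as it would have both ends in $U$.
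So the degrees on this subpath have an even sum. Its cities outside $Q$ have degree two. Hence $Q$ has an even number of cities of degree one, and the claim follows.

Next we show that no such cluster $Q$ exists. Otherwise let $\{x,y\}$ be the first greedy edge that joins two inner clusters and passes over an active cluster. It is chosen
no later than $e$. By (\ref{eq:over}) and the claim, each active cluster between $x$ and $y$ has by then received two edges longer than $\rho$. They are shorter than $2\tau$, so they lead to other
active clusters. By (\ref{eq:over}) they do not pass over the cluster of $x$ or of $y$. By the choice of $\{x,y\}$ they therefore lead to the adjacent active clusters.
They do not lead to the same one, since this would close a cycle. Thus $x$ and $y$ already lie in one fragment, a contradiction.

Let $I(e)$ be the set of points of $[f(u),f(v)]$ outside the intervals spanned by the clusters. Its measure is at least $d(u,v)-\rho\ge d(u,v)/2$.
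Suppose that $I(e')$ meets $I(e)$ for an earlier good edge $e'$. The $f$-values of the ends of $e'$ differ by at most $3\tau$, so $e'$ joins two clusters of $e$ on opposite sides
of a common point. By (\ref{eq:over}) these are inner clusters. Both are active, so they are the clusters of $u$ and $v$. But then $e$ closes a cycle.
Hence the sets $I(e)$ are disjoint subsets of $[0,L]$, and the good edges have total length at most $2L$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For each of the classes of metric, euclidean, and rectilinear instances with $n$ cities, the greedy algorithm has approximation ratio
$$\gamma\log\frac n{\log\log n}+O(1).$$
The lower bound is attained by instances with a unique greedy tour.
\end{theorem}

\begin{proof}
For the upper bound take $J=\lfloor\log(n/k)\rfloor$, so that $a=\tau_J\le2kL/n$. By Lemmas~\ref{lem:long} and~\ref{lem:short} the greedy tour has length at most
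$$\gamma JL-\tfrac12\gamma mE+O\big(L+E\,5^k\log k\big)~\le~\gamma JL+O(L).$$

For the lower bound take $K=\lceil\log n\rceil$ and $W=\lfloor nK/(C\log K)\rfloor$. By (\ref{eq:count}) the construction can be carried out with exactly $n$ cities.
Identify the circle with the boundary of the square $[0,W]^2$. Put each low city at its position, and move each high city from its position by 2 units, perpendicularly to its side and
out of the square. Conditions (i)--(iv) hold for the euclidean and for the rectilinear distance. Walking around the square with a detour to each high city gives a tour of length
$4W(1+O(1/K))$. By Lemma~\ref{lem:H} the unique greedy tour is longer than the optimum by a factor of at least
$$\frac{\gamma\log(W/K)-O(1)}{1+O(1/\log n)}~=~\gamma\log\frac n{\log\log n}-O(1).$$
This completes the proof. \qed
\end{proof}

The same point set satisfies (i)--(iv) in the $L^p$-norm for each $1\le p<\infty$, and the planes with the $L^\infty$- and the $L^1$-norm are isometric.
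Theorem~\ref{thm:main} therefore extends to every $L^p$-norm in every dimension at least two.

\section{The Approximation Ratio on Graphic Instances}\label{Sec:Graphic}

In a graphic instance with small excess most cities are finished by edges of length 1. This is the reason for the smaller ratio.

\begin{lemma}\label{lem:U}
In the graphic case $|U|=O(E+1)$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of the instance. Call a city \emph{regular} if it has two neighbors on $T$ and these are exactly its neighbors in $G$.
A spanning tree of $G$ is a $0$-tree, so $E\ge L-(n-1)$. Hence at most $E$ edges of $T$ are not edges of $G$. Now apply Lemma~\ref{lem:defect} to $T$ and the set of all cities,
with $R=\tau=1$. The defects are integers, so all but $O(E+1)$ cities have defect zero. For such a city every neighbor in $G$ is a neighbor on $T$.
Thus only $O(E+1)$ cities are irregular.

Consider the moment when all greedy edges of length 1 have been chosen. Suppose that a fragment contains neither an irregular city nor a neighbor of one on $T$.
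Then it is a subpath of $T$, and its end $x$ has a regular neighbor $y$ outside the fragment. The edge $\{x,y\}$ has not been chosen, so $y$ is open. This edge is therefore
admissible and has length 1, a contradiction. So there are $O(E+1)$ fragments. Every city of $U$ is irregular or open at this moment, and the bound follows. \qed
\end{proof}

\begin{theorem}\label{thm:graphic}
For graphic instances with $n$ cities, the greedy algorithm has approximation ratio
$$\gamma\log\frac n{\log n\,\log\log n}+O(1).$$
\end{theorem}

\begin{proof}
For the upper bound note that $n\le L\le2n$. Let $\eta>0$ be a constant, and choose $J$ such that $a=\tau_J$ lies between $\frac12\eta k\log n$ and $\eta k\log n$.
For large $n$ the assumptions of Lemma~\ref{lem:short} hold. By Lemmas~\ref{lem:long}, \ref{lem:short}, and~\ref{lem:U} the greedy tour has length at most
$$\gamma JL-\tfrac12\gamma mE+O\big(L+\eta E\log n+E\,5^k\log k\big),$$
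with an implied constant that does not depend on $\eta$. For small enough $\eta$ this is at most $\gamma JL+O(L)$. Moreover $J=\log(n/(\log n\,\log\log n))+O(1)$.

For the lower bound take $K=\lceil\log n\,\log\log n\rceil$ and $W=\lfloor\frac n4(1-C(\log K)/K)\rfloor$. By (\ref{eq:count}) the construction of Section~\ref{Sec:Construction} can be carried out with exactly
$n'=n-4W=O(n/\log n)$ cities. We define a graph on $n$ vertices. Start with a cycle of $4W$ new vertices, one for each position. Join each of the $n'$ cities to the cycle vertex at its
position, and join low cities at adjacent positions to each other. Walking around the cycle with a detour to each city gives a tour of length at most $4W+2n'$.

The distances between the $n'$ cities satisfy (i)--(iii). Two low cities at positions $z,z'$ of a common side have distance $|z-z'|$ if all positions between them carry low cities, and
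$|z-z'|+2$ otherwise. So (iv) holds as well.

Let the greedy algorithm begin with the edges of $H$ of length 1 and with all edges of the cycle except for one that is incident to a corner. The two open cycle vertices cannot be joined to each other.
Each of them satisfies the inequality in (ii), in the role of $y$, for every one of the $n'$ cities $x$. The auxiliary cities at positions $z$ with $h(z)\le5$ already have degree two.
Hence the proof of Lemma~\ref{lem:H}(b) also excludes edges to these two vertices, and the algorithm continues with edges of $H$ until only one of them is missing.
That edge has length at most $W$. By Lemma~\ref{lem:H}(c) the ratio is at least
$$\frac{4\gamma W\log(W/K)-O(W)}{4W\,(1+O(1/\log n))}~=~\gamma\log\frac n{\log n\,\log\log n}-O(1).$$
This completes the proof. \qed
\end{proof}

\begin{thebibliography}{10}

\bibitem{BH2015}
J.~Brecklinghaus and S.~Hougardy.
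The approximation ratio of the greedy algorithm for the metric traveling salesman problem.
\emph{Operations Research Letters}, 43:259--261, 2015. arXiv:1412.7366.

\bibitem{DS2021}
G.~C. David and R.~Schul.
A sharp necessary condition for rectifiable curves in metric spaces.
\emph{Revista Matem\'atica Iberoamericana}, 37, 2021. arXiv:1902.04030.

\bibitem{Fri1979}
A.~M. Frieze.
Worst-case analysis of algorithms for travelling salesman problems.
\emph{Methods of Operations Research}, 32, 1979.

\bibitem{FP2023}
A.~Frieze and W.~Pegden.
The bright side of simple heuristics for the TSP.
arXiv:2310.03222, 2023.

\bibitem{HW2015}
S.~Hougardy and M.~Wilde.
On the nearest neighbor rule for the metric traveling salesman problem.
\emph{Discrete Applied Mathematics}, 195:101--103, 2015.

\bibitem{HW2004}
C.~A.~J. Hurkens and G.~J. Woeginger.
On the nearest neighbor rule for the traveling salesman problem.
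\emph{Operations Research Letters}, 32:1--4, 2004.

\bibitem{JM1997}
D.~S. Johnson and L.~A. McGeoch.
The traveling salesman problem: a case study in local optimization.
In E.~H.~L. Aarts and J.~K. Lenstra, editors, \emph{Local Search in Combinatorial Optimization}, pages 215--310. Wiley, 1997.

\bibitem{Jon1990}
P.~W. Jones.
Rectifiable sets and the traveling salesman problem.
\emph{Inventiones Mathematicae}, 102:1--15, 1990.

\bibitem{OM1984}
H.~L. Ong and J.~B. Moore.
Worst-case analysis of two travelling salesman heuristics.
\emph{Operations Research Letters}, 2:273--277, 1984.

\bibitem{RSL1977}
D.~J. Rosenkrantz, R.~E. Stearns, and P.~M. Lewis~II.
An analysis of several heuristics for the traveling salesman problem.
\emph{SIAM Journal on Computing}, 6:563--581, 1977.

\end{thebibliography}

\end{document}
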